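\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\kk{\mathbf{k}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\Ss{\mathfrak{S}}
\def\GL{\mathrm{GL}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}

\title{Matrix orbit closures and non-broken circuit words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

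\begin{abstract}
Berget and Fink showed that the hook-shaped Schur coefficients of the
Hilbert series of a matrix orbit closure count non-broken circuit sets of a
matroid. We extend the non-broken circuit condition from sets to words, and
prove that the whole Hilbert series is the sum of the fundamental
quasisymmetric functions of these words. Their theorem thus extends from
hooks to all ribbons, with explicit bases, in every characteristic. We deduce
that tensor modules have Weyl and Specht filtrations, and we give counting
rules for two families of Schur coefficients whose shapes are not hooks.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Hilbert series of a \textit{matrix orbit
closure}. Fix an algebraically closed field $\kk$ of any characteristic, and
an $r$-by-$n$ matrix $v$ with columns $v_1,\dots,v_n\in V=\kk^r$ and matroid
$M$. Let $X_v$ be the closure of the orbit of $v$ under row operations and
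column scalings. Its coordinate ring is graded by rows and by columns, which
gives a series $\Hilb(X_v)$ in variables $u_1,\dots,u_r,t_1,\dots,t_n$. The
coefficient of $t_1\cdots t_n$ is the character of the \textit{tensor module}
$G(v)$, the $\GL_r$-module generated by $v_1\otimes\dots\otimes v_n$. Its
counterpart for the symmetric group is the span $\Ss(v)$ of the tensors
\[
v_w=v_{w_1}\otimes\dots\otimes v_{w_n},\qquad w\in\Ss_n.
\]

Berget and Fink \cite{moc} asked whether $M$ determines $\Hilb(X_v)$, and for
a formula if it does. In characteristic zero they proved that the multiplicity
of the hook $(n-k+1,1^{k-1})$ in $\Ss(v)$ is the number of non-broken circuit
(nbc) bases of the rank $k$ truncation of $M$ \cite[Theorem~9.1]{moc}. They
later proved the matroid invariance of the whole series in characteristic zero,
expressing it as a sum of $n!$ rational functions \cite{ratsing}. Derksen's
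work on products of linear ideals \cite{derksen} also gives the invariance of
the multiplicities, through a signed recursion. Both formulas involve
cancellation. Our question is what the series counts, beyond its hook
coefficients.

To answer it we need a notion of broken circuit for words. Order the
arrangements of a finite set of integers by declaring $w'\prec w$ if the least
letter whose positions in the two words differ stands further left in $w'$.
A \textit{transversal} of sets $C_1,\dots,C_d$ is a word $w_1\cdots w_d$ with
distinct letters and $w_i\in C_i$. Call a non-empty word \textit{broken} if it
is the last transversal of a sequence of circuits of $M$, all contained in its
set of letters. A permutation is \textit{nbc} if it has no broken subword. This
extends to words with repeated letters by treating the repetitions as parallel
elements. Our main results, Theorems~\ref{thm:basis}, \ref{thm:hilb},
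\ref{thm:ribbon} and~\ref{thm:filtration}, include the following statements.

\begin{theorem*}
The tensors $v_w$, for $w$ an nbc permutation, form a basis of $\Ss(v)$. The
image of $\Ss(v)$ in the Schur module of any ribbon has a basis indexed by the
nbc permutations with the corresponding descent set. Moreover,
\[
\Hilb(X_v)=\sum_{\text{nbc words }w_1\cdots w_d}
F_{\Des(w)}(u_1,\dots,u_r)\,t_{w_1}\cdots t_{w_d},
\]
where $F$ denotes a fundamental quasisymmetric function. The modules $G(v)$
and $\Ss(v)$ have Weyl and Specht filtrations respectively, with multiplicities
that depend on $M$ but not on $\kk$.
\end{theorem*}

Hooks are the ribbons that are also straight shapes, and for them we recover
the theorem of Berget and Fink. The formula determines every Schur
coefficient, but in general only as an alternating sum. We remove the signs
for all shapes $(a,2,1^b)$ (Theorem~\ref{thm:nearhook}), and for the shapes
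that consist of columns of the largest possible lengths followed by a hook
(Proposition~\ref{prop:columns}). We do not obtain a counting rule for every
straight shape. Example~\ref{ex:conic} shows one obstacle: for the shape
$(5,5)$, the lexicographically first basis of standard tableaux is not
determined by the matroid.

The proof has several antecedents. Closures of linear spaces in products of
projective spaces have square-free initial ideals \cite{cdg}. For two rows
these ideals were described in terms of matroids, using determinantal
relations, by Berget and Fink \cite[Theorem~B]{pair}, extending work of Ardila
and Boocher \cite{ab}. That description gives bases for the weight spaces
involving two of the variables $u_i$. To treat all weights we adapt the theorem
of the alternative for mean payoff games (see \cite{agg}) and its proof by
value iteration \cite{bcdgr}. The further point, which produces the descents,
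is that for the order $\prec$ the resulting bases are compatible with merging
and splitting rows. Compatibility with crystal operators is used for other
matrix varieties by Price, Stelzer and Yong \cite{psy}. In the parallel problem
for Chow classes of torus orbit closures, counting rules in terms of descents
are known for lattice path matroids \cite{hsvv}, while non-negativity for all
matroids was proved by Hodge theory \cite{ls}.

The paper is organized as follows. Section~\ref{sec:background} fixes
notation. In Section~\ref{sec:basis} we prove the basis theorem, and in
Section~\ref{sec:hilb} we apply it to the Hilbert series and to Gale duality.
Section~\ref{sec:ribbon} treats ribbons, and supplies the exact sequences used
in Section~\ref{sec:filtration} to construct filtrations. Straight shapes are
the subject of Section~\ref{sec:straight}.

\subsection*{Conventions}
Permutations are written as words. The letters of a subword need not be
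consecutive. Results of \cite{moc} are numbered as in its arXiv version.

\section{Background}\label{sec:background}

\subsection{Matroids}
The matroid $M$ has ground set $[n]$, whose elements we call \textbf{letters}.
The \textbf{closure} $\cl(J)$ of $J\subset[n]$ is the set of $j$ such that
$v_j$ is in the span of $\{v_k:k\in J\}$. For $j\notin J$, we have
$j\in\cl(J)$ exactly when some circuit $C$ satisfies $j\in C\subset J\cup j$.
Otherwise some cocircuit contains $j$ and avoids $J$. Each cocircuit has the
form $\{k:y(v_k)\ne0\}$ for some $y\in V^*$.

A \textbf{broken circuit} is a set $C\setminus\min C$ with $C$ a circuit, and
an \textbf{nbc set} is a set containing no broken circuit. For $\mathbf
b\in\NN^n$, the matrix $v_{\mathbf b}$ has $b_1$ copies of $v_1$, followed by
$b_2$ copies of $v_2$, and so on.

\subsection{Ribbons and quasisymmetric functions}
The \textbf{descent set} of a word is $\Des(w)=\{i:w_i>w_{i+1}\}$. Let
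$D\subset[n-1]$. Cutting the positions $1,\dots,n$ after each element of $D$
gives the \textbf{rows} of $D$. Cutting after each element of $[n-1]\setminus
D$ gives its \textbf{columns}. These are the rows and columns of a
\textbf{ribbon}, a connected skew shape with no $2$-by-$2$ block, whose skew
Schur function we denote by $s_D$. For $D=[k-1]$ it is the hook Schur function
$s_{(n-k+1,1^{k-1})}$.

The \textbf{fundamental quasisymmetric function} $F_D$ is the sum of the
monomials $u_{i_1}\cdots u_{i_n}$ with $i_1\le\dots\le i_n$ and $i_p<i_{p+1}$
for $p\in D$. We use three standard facts
\cite{gessel}, \cite[Chapter~7]{ec2}.
\begin{itemize}
\item The coefficient of $F_D$ in a symmetric function $f$ is $\langle
f,s_D\rangle$.
\item A product of two ribbon Schur functions is the sum of the two obtained by
joining the ribbons, with and without a descent at the junction.
\item If $w$ and $w'$ have no letter in common, then $F_{\Des(w)}F_{\Des(w')}$
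is the sum of $F_{\Des(w'')}$ over their shuffles $w''$.
\end{itemize}

\subsection{The coordinate ring}\label{ssec:ring}
In the polynomial ring $\Sym(\kk^m\otimes V)=(\Sym V)^{\otimes m}$, write
$v_j^{(i)}=e_i\otimes v_j$. A \textbf{coloring} is a map $c:[n]\to[m]$, and we
put $v^c=\prod_j v_j^{(c(j))}$. The span $A_m(v)$ of the $v^c$ is a polynomial
representation of $\GL_m$. It is a quotient of $(\kk^m)^{\otimes n}$ by the map
$e_{c(1)}\otimes\dots\otimes e_{c(n)}\mapsto v^c$.

On the orbit of $v$, the $(i,j)$ entry of a matrix is the function
$t_j(gv_j)_i$, and $(gv_j)_i$ is $v_j$ viewed as a linear form in the $i$th row
of $g$. Hence the part of $\kk[X_v]$ of degree $\mathbf b$ in the columns is
$A_r(v_{\mathbf b})$. Likewise, the kernel of $(\kk^r)^{\otimes n}\to A_r(v)$
is the orthogonal complement of $G(v)$ under the standard form. Thus $G(v)$ is
the contravariant dual of $A_r(v)$.

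For $D$ with rows of lengths $a_1,a_2,\dots$, let
\[
\mu_D:V^{\otimes n}\to\Sym^DV:=\Sym^{a_1}V\otimes\Sym^{a_2}V\otimes\cdots
\]
be multiplication. Then $\mu_D(v_w)=v^{c_{w,D}}$, where $c_{w,D}$ gives the
color $i$ to the letters of $w$ standing in the $i$th row. A weight space of
$A_m(v)$ whose weight has non-zero entries $a_1,a_2,\dots$ is therefore a copy
of $\mu_D(\Ss(v))$.

\section{A basis for the tensor module}\label{sec:basis}
In this section we find bases for all the spaces $\mu_D(\Ss(v))$ at once.

\subsection{Non-broken circuit permutations}
Broken words and nbc permutations were defined in the introduction. A circuit
$C$ written in decreasing order is broken, being the last transversal of
$C,\dots,C$. So the decreasing subwords of an nbc permutation are independent.

\begin{theorem}\label{thm:basis}
Let $D\subset[n-1]$ and $w\in\Ss_n$. Then $\mu_D(v_w)$ lies outside the span of
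$\{\mu_D(v_{w'}):w'\prec w\}$ if and only if $w$ is nbc and $\Des(w)\subset D$.
The elements $\mu_D(v_w)$ for these $w$ thus form a basis of $\mu_D(\Ss(v))$.
\end{theorem}

The case $D=[n-1]$ gives a basis of $\Ss(v)$. We prove the theorem in
Section~\ref{ssec:proof}.

\begin{example}\label{ex:u24}
Let $M=U_{2,4}$. Ten permutations contain a decreasing triple. Two more are
broken: $3412$ is the last transversal of the circuits $123,234,123,234$, and
$3142$ is the last transversal of $123,123,234,234$. Since $\dim\Ss(v)=12$ by
\cite[Corollary~8.8]{moc}, the remaining twelve are nbc. Grouped by descent set,
they are
\[
1234;\quad 2134,3124,4123;\quad 1324,1423,2314,2413;\quad
1243,1342,2341;\quad 2143.
\]
Accordingly $F_\emptyset+3F_{\{1\}}+4F_{\{2\}}+3F_{\{3\}}+F_{\{1,3\}}
=s_{(4)}+3s_{(3,1)}+s_{(2,2)}$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:basis}}\label{ssec:proof}
A \textbf{circuit system} on a non-empty set $J\subset[n]$ is a choice, for
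each $j\in J$, of a circuit $C_j$ with $j\in C_j\subset J$. We view it as a
directed graph, with an arc $j\to k$ for each $k\in C_j\setminus j$. Cycles
will always be directed and simple.

Let $w$ be an arrangement of $J$. The transversals of $C_{w_1},C_{w_2},\dots$
are the words $\pi(w_1)\pi(w_2)\cdots$, where $\pi$ is a permutation of $J$
with $\pi(j)\in C_j$ for all $j$. In such a word the letter $\pi(j)$ has moved
to the position of $j$. The non-trivial cycles of $\pi$ are cycles of the graph,
and the least letter that moves is the least letter of one of them. Hence
\begin{quote}
$w$ is broken if and only if there is a circuit system on $J$ in which every
cycle enters its least letter from a letter further left in $w$.
\end{quote}

We extend this condition to colorings $c:[n]\to[n]$. Say that $c$ is
\textbf{obstructed} if there is a circuit system in which every arc joins
letters of different colors, and every cycle enters its least letter from a
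letter of smaller color.

Put $q_j=n^{n-j}$ and $N(c)=\sum_jc(j)q_j$. Then $N(c')<N(c)$ exactly when
$c'(j)<c(j)$ at the least letter $j$ where the colorings differ. Fix $c$, and
define the \textbf{gain} $g(j,k)=c(j)(q_j-q_k)$. If $\pi$ is a permutation of
the letters, and $c_\pi$ is defined by $c_\pi(\pi(j))=c(j)$, then
\begin{equation}\label{eq:gain}
N(c)-N(c_\pi)=\sum_jg(j,\pi(j)).
\end{equation}
For $\tau\in\RR^n$, call $iq_k-\tau_k$ the \textbf{level} of the letter $k$ in
color $i$. The letters whose level in color $c(j)$ is lower than that of $j$
form the set
\[
L_j(\tau)=\{k:\tau_j<\tau_k+g(j,k)\}.
\]
We call $\tau$ a \textbf{potential} for $c$ if $j\notin\cl(L_j(\tau))$ for all
$j$.

\begin{lemma}\label{lem:alternative}
A coloring with no potential is obstructed.
\end{lemma}
\begin{proof}
Start with $\tau=0$ and repeat the following step. Choose a letter $j$ and a
circuit $C\ni j$ with $C\setminus j\subset L_j(\tau)$, record $C$ as $C_j$ in
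place of any earlier record, and raise $\tau_j$ by one. As there is no
potential, this goes on forever. Since all the numbers are integers and none
decreases, at every moment
\begin{equation}\label{eq:invariant}
\tau_j\le\tau_k+g(j,k)\qquad\text{for each recorded $C_j$ and each
$k\in C_j\setminus j$.}
\end{equation}
Let $J$ be the set of letters chosen infinitely often. The coordinates of $\tau$
in $J$ tend to infinity and the others are bounded. By \eqref{eq:invariant},
at a sufficiently late moment the $C_j$ with $j\in J$ form a circuit system on
$J$.

Take a cycle of this system. Let $k$ be its most recently chosen letter, and
$j\to k$ the arc entering $k$. The inequality \eqref{eq:invariant} for this arc
held before $\tau_k$ was last raised, so it is now strict. Summing around the
cycle, we see that its total gain is positive.

Next we remove the arcs within a color. Choose $\epsilon>0$ such that every
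cycle still has positive total gain when $g$ is replaced by $g-\epsilon$. For
$j\in J$, let $\sigma_j$ be the minimum total of $g-\epsilon$ along a directed
walk starting at $j$, possibly empty. Put $\sigma_j=0$ for $j\notin J$. Then
$\sigma_j<\sigma_k+g(j,k)$ on every arc, so $j\in\cl(L_j(\sigma)\cap J)$ for
all $j\in J$.

Let $L'_j$ consist of the letters of $L_j(\sigma)\cap J$ whose color is not
$c(j)$. We claim that $j\in\cl(L'_j)$, and prove it for the letters of $J$ of
one color $i$ by induction on their level in that color. If $k\in
L_j(\sigma)\cap J$ also has color $i$, then it has lower level than $j$ and
$L'_k\subset L'_j$. So $k\in\cl(L'_j)$ by induction, and the claim follows.

Now choose circuits with $j\in C'_j\subset L'_j\cup j$. In this new system
every arc $j\to k$ joins different colors and satisfies
$\sigma_j<\sigma_k+g(j,k)$. So every cycle has positive gain, and
\eqref{eq:gain} gives $N(c_\pi)<N(c)$ for its cyclic permutation $\pi$. The
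least letter where $c_\pi$ and $c$ differ is the least letter $k$ of the cycle.
Hence $c_\pi(k)<c(k)$, and $c_\pi(k)$ is the color of the letter from which $k$
is entered.
\end{proof}

\begin{proposition}\label{prop:equivalent}
Suppose that $\Des(w)\subset D$, and let $c=c_{w,D}$. The following are
equivalent.
\begin{enumerate}
\item The permutation $w$ is nbc.
\item The coloring $c$ is not obstructed.
\item The coloring $c$ has a potential.
\item The element $\mu_D(v_w)$ is not in the span of $\{\mu_D(v_{w'}):w'\prec
w\}$.
\end{enumerate}
\end{proposition}
\begin{proof}
A letter of smaller color stands further left in $w$. So a circuit system that
obstructs $c$ exhibits a broken subword, and (1) implies (2).
Lemma~\ref{lem:alternative} says that (2) implies (3).

Assume (3), and let $\tau$ be a potential. We may suppose that the $v_j$ span
$V$. For each color $i$, list the letters by weakly increasing level in that
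color, and let $B_i$ be the basis of $M$ chosen greedily from the list. The
$v_k^{(i)}$ with $k\in B_i$ freely generate the polynomial ring. Give each of
them its level as degree, and let the degree of a polynomial be the largest
degree of its monomials. For every letter $k$, the linear form $v_k^{(i)}$ has
degree at most $iq_k-\tau_k$. Equality holds unless $k$ is in the closure of the
letters of lower level, and in particular it holds for $i=c(k)$. Degrees add
under multiplication, so
\[
\deg v^c=N(c)-\sum_k\tau_k,\qquad
\deg v^{c'}\le N(c')-\sum_k\tau_k\quad\text{for every coloring $c'$.}
\]
To get (4) it remains to show that $N(c_{w',D})<N(c)$ when $w'\prec w$. Let $j$
be the least letter whose position in $w'$ differs from that in $w$, so that $j$
has moved left. The word $w$ increases along rows. The positions before $j$ in
its row are therefore held by smaller letters, and these have not moved. Thus
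$j$ has moved to an earlier row, as required.

Finally, suppose that (1) fails. Take a circuit system on a set $J$ exhibiting a
broken subword, and for $j\in J$ a relation $\sum_ka_{jk}v_k=0$ with support
$C_j$. Let $p(j)$ be the position of $j$ in $w$. Every row of the matrix
$(a_{jk}v_k^{(p(j))})_{j,k\in J}$ sums to zero. Hence
\[
0=\det\bigl(a_{jk}v_k^{(p(j))}\bigr)\prod_{j\notin J}v_j^{(p(j))}
=\sum_\pi\sgn(\pi)\Bigl(\prod_{j\in J}a_{j\pi(j)}\Bigr)
v_{\pi(w_1)\cdots\pi(w_n)},
\]
where $\pi$ fixes the letters outside $J$ and has $\pi(j)\in C_j$ for $j\in J$.
The coefficient of $v_w$ is non-zero, and every other word that occurs precedes
$w$. Applying $\mu_D$ shows that (4) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
If $w$ has a descent $i\notin D$, then exchanging $w_i$ and $w_{i+1}$ gives an
earlier word with the same image under $\mu_D$. Otherwise apply
Proposition~\ref{prop:equivalent}.
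\end{proof}

\subsection{A description by cocircuits}
The nbc permutations were defined by what they avoid. They can also be
generated directly.

\begin{proposition}\label{prop:cocircuits}
A permutation of $[n]$ is nbc if and only if it is the first transversal of a
sequence of $n$ cocircuits of $M$.
\end{proposition}
\begin{proof}
Suppose that $w$ is the first transversal of cocircuits defined by
$y_1,\dots,y_n\in V^*$. The functional $y_1\otimes\dots\otimes y_n$ is non-zero
on $v_w$ and zero on $v_{w'}$ for $w'\prec w$. So $w$ is nbc by
Theorem~\ref{thm:basis}.

Conversely, let $w$ be nbc, let $c$ color each letter by its position, and let
$\tau$ be a potential for $c$. Choose a cocircuit $C_j^*$ containing $j$ and
avoiding $L_j(\tau)$. If $\pi(j)\in C_j^*$ for all $j$, then
$\tau_j\ge\tau_{\pi(j)}+g(j,\pi(j))$. Summing and using \eqref{eq:gain} gives
$N(c)\le N(c_\pi)$. So no transversal of $C^*_{w_1},\dots,C^*_{w_n}$ precedes
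$w$.
\end{proof}

\section{The multigraded Hilbert series}\label{sec:hilb}
In this section we pass from bases to characters. Define
\[
\ch(M)=\sum_{w\in\Ss_n\text{ nbc}}F_{\Des(w)}.
\]

\subsection{The formula}
Let $w$ be a word in which each letter $j$ occurs $b_j$ times. Replace the
occurrences of $j$, from left to right, by the indices of the successive copies
of $v_j$ in $v_{\mathbf b}$. This preserves the descent set. We call $w$ an
\textbf{nbc word} if the result is an nbc permutation for the matroid of
$v_{\mathbf b}$. The condition depends only on $M$.

\begin{theorem}\label{thm:hilb}
For every $m$, the character of $A_m(v)$ is $\ch(M)(u_1,\dots,u_m)$. Further,
\[
\Hilb(X_v)=\sum_{\text{nbc words }w_1\cdots w_d}
F_{\Des(w)}(u_1,\dots,u_r)\,t_{w_1}\cdots t_{w_d}.
\]
\end{theorem}
\begin{proof}
Let the non-zero entries of $\mathbf a\in\NN^m$ be the row lengths of $D$. The
coefficient of $u^{\mathbf a}$ in $F_{\Des(w)}$ is one if $\Des(w)\subset D$,
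and zero otherwise. The first claim now follows from Theorem~\ref{thm:basis}
and Section~\ref{ssec:ring}.

The coefficient of $t^{\mathbf b}$ in $\Hilb(X_v)$ is the character of
$A_r(v_{\mathbf b})$. Two copies of one column are dependent, so they occur in
increasing order in any nbc permutation for $v_{\mathbf b}$. These permutations
therefore correspond bijectively to the nbc words with content $\mathbf b$.
\end{proof}

In particular $\ch(M)$ is a symmetric function. We write $\ch(M)=\sum_\lambda
d_\lambda(M)s_\lambda$.

\begin{remark}
The $K$-polynomial of $X_v$ is $\Hilb(X_v)\prod_{i,j}(1-u_it_j)$. Its
coefficient of $t_1\cdots t_n$ is thus
$\sum_{J\subset[n]}(-h_1)^{n-|J|}\ch(M|J)$. For three parallel columns this is
$h_3-3h_1h_2+2h_1^3=s_{(2,1)}+2s_{(1,1,1)}$. So the assertion of
\cite[Theorem~9.6]{moc} that such hook coefficients are $0$ or $\pm1$ needs
correction. We make no use of it.
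\end{remark}

\subsection{Gale duality}
Broken words have a module-theoretic meaning as well: they are counted by the
tensor modules of Gale duals. The next result is modelled on the decomposition
of bases due to Etienne and Las Vergnas \cite{elv} and the convolution formula
of \cite{krs}. Let $\omega$ be the involution that transposes the shapes of
Schur functions.

\begin{proposition}
We have $h_1^n=\sum_{Z\subset[n]}\omega\bigl(\ch((M|Z)^*)\bigr)\,\ch(M/Z)$.
\end{proposition}
\begin{proof}
Fix $w\in\Ss_n$, and write $w|_J$ for its subword on the letters $J$. If $w|_J$
and $w|_{J'}$ are broken, then so is $w|_{J\cup J'}$. Indeed, use the first
circuit system on $J$ and the second on $J'\setminus J$. No arc leaves $J$, so
there are no new cycles. Thus there is a largest set $Z(w)$ on which the subword
of $w$ is broken or empty.

Let $w|_Z$ be broken or empty. We claim that $Z=Z(w)$ if and only if
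$w|_{[n]\setminus Z}$ is nbc for $M/Z$. If $w|_J$ is broken for $M/Z$, extend
each of its circuits by letters of $Z$ to a circuit of $M$. Again no cycles are
created, so $w|_{J\cup Z}$ is broken. Conversely, suppose that $Z\ne Z(w)$, and
take a circuit system exhibiting $w|_{Z(w)}$ as broken. For $j\in Z(w)\setminus
Z$, the set $C_j\setminus Z$ contains a circuit of $M/Z$ through $j$. Passing
to these circuits only deletes arcs, so $w|_{Z(w)\setminus Z}$ is broken for
$M/Z$.

Reversal of words reverses $\prec$. By Proposition~\ref{prop:cocircuits}, the
broken arrangements of $Z\ne\emptyset$ are therefore the reversals of the nbc
permutations of $(M|Z)^*$. Reversal complements and reflects descent sets, so
their generating function is $\omega(\ch((M|Z)^*))$. Now split
$h_1^n=\sum_{w\in\Ss_n}F_{\Des(w)}$ according to $Z(w)$, and apply the shuffle
formula.
\end{proof}

\section{Ribbon shapes}\label{sec:ribbon}
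For $D\subset[n-1]$, let $\alt_D$ be the signed sum of the permutations of
tensor positions that preserve each column of $D$. The image of $\mu_D\alt_D$
on $V^{\otimes n}$ is the \textbf{Schur module} of the ribbon $D$. Here is the
extension of the hook theorem.

\begin{theorem}\label{thm:ribbon}
The elements $\mu_D\alt_D(v_w)$, for $w$ an nbc permutation with $\Des(w)=D$,
form a basis of $\mu_D\alt_D(\Ss(v))$. Their number is $\langle\ch(M),s_D\rangle$.
\end{theorem}
\begin{proof}
The \textit{leading word} of a non-zero $f\in\mu_D(\Ss(v))$ is the first $w$
such that $f$ is in the span of $\{\mu_D(v_{w'}):w'\preceq w\}$. By
Theorem~\ref{thm:basis} it is nbc and its descents lie in $D$.

If $D\subset\Des(w)$, then $w$ decreases along columns. A non-trivial
permutation within columns moves the least letter that it disturbs to the left.
Hence
\begin{equation}\label{eq:alt}
\alt_D(v_w)=v_w+\text{a combination of $v_{w'}$ with $w'\prec w$.}
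\end{equation}
So each proposed basis element has leading word $w$.

It remains to show that a non-zero $f\in\mu_D\alt_D(\Ss(v))$ cannot have a
leading word $w$ with some $i\in D\setminus\Des(w)$. Positions $i$ and $i+1$
share a column of $D$ and a row of $D\setminus i$. The terms of $\mu_{D\setminus
i}\alt_D$ therefore cancel in pairs, and the multiplication
$\Sym^DV\to\Sym^{D\setminus i}V$ kills $f$. This expresses $\mu_{D\setminus
i}(v_w)$ in terms of earlier words, contrary to Theorem~\ref{thm:basis}.

The last claim holds because $\langle\ch(M),s_D\rangle$ is the coefficient of
$F_D$ in $\ch(M)$.
\end{proof}

The same triangularity gives exact sequences. Let $K_D(v)$ be the cochain
complex with terms
\[
K_D^p(v)=\bigoplus_{U\subset D,\ |U|=p}\mu_{[n-1]\setminus U}(\Ss(v)),
\]
whose differentials are the multiplication maps with the usual simplicial
signs.

\begin{proposition}\label{prop:exact}
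We have $H^p(K_D(v))=0$ for $p>0$, and $H^0(K_D(v))=\alt_D(\Ss(v))$.
\end{proposition}
\begin{proof}
Filter every summand by the spans of the images of $\{v_{w'}:w'\preceq w\}$.
The differential respects this filtration. By Theorem~\ref{thm:basis}, the
graded piece at $w$ of the summand $U$ has dimension one if $w$ is nbc and
$U\cap\Des(w)=\emptyset$, and it is zero otherwise. For nbc $w$, the graded
complex is thus the augmented cochain complex of the simplex on
$D\setminus\Des(w)$. It is exact unless $D\subset\Des(w)$, in which case it is
$\kk$ in degree zero.

So the higher cohomology vanishes, and $\dim H^0$ is the number of nbc $w$ with
$D\subset\Des(w)$. The space $\alt_D(\Ss(v))$ lies in $H^0$, and it has at least
this dimension by \eqref{eq:alt}.
\end{proof}

\section{Filtrations of the tensor module}\label{sec:filtration}
In positive characteristic the tensor module need not be semisimple. In this
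section we show that the $d_\lambda(M)$ are still multiplicities. Write
$\nabla(\lambda)$ and $\Delta(\lambda)$ for the Schur and Weyl modules with
character $s_\lambda$. A \textbf{good filtration} is one whose factors are Schur
modules. For a standard tableau $T$ on $[n]$, let $[T]$ be the product, over its
columns $\{j_1<\dots<j_p\}$, of the determinants $\det(v_{j_k}^{(i)})_{i,k\le
p}$.

\begin{theorem}\label{thm:filtration}
The module $G(v)$ has a filtration by Weyl modules, and $\Ss(v)$ has a
filtration by Specht modules. In each, the shape $\lambda$ occurs
$d_\lambda(M)$ times. This number is also the dimension of the span of the
$[T]$ with $T$ of shape $\lambda$. The ring $\kk[X_v]$ has a good filtration.
\end{theorem}

Let $E=\kk^m$ with $m\ge\max(n,r)$. Let $\Gamma^D\subset E^{\otimes n}$ consist
of the tensors invariant under permutations within the rows of $D$. Let
$\Lambda^D$ be the tensor product of the exterior powers of $E$ given by the
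columns of $D$. We need the following facts about the category of polynomial
representations of $\GL_m$ of degree $n$.
\begin{itemize}
\item[P1.] The module $\Gamma^D$ is projective. If $D$ has row lengths
$\mathbf a$, then evaluation at $\gamma_D=e_1^{\otimes a_1}\otimes e_2^{\otimes
a_2}\otimes\cdots$ identifies $\Hom(\Gamma^D,A)$ with the $\mathbf a$-weight
space of $A$ \cite{akinbuchsbaum}.
\item[P2.] A module $A$ has a good filtration if and only if
$\Ext^p(\Lambda^D,A)=0$ for all $D$ and all $p>0$. This is Ringel's criterion
\cite{ringel}, as $\bigoplus_D\Lambda^D$ is a full tilting module \cite{donkin}.
\item[P3.] The space $\Hom(\Delta(\lambda),A)$ consists of the vectors of weight
$\lambda$ fixed by the upper unitriangular matrices. If $A$ has a good
filtration, its dimension is the multiplicity of $\nabla(\lambda)$, and
$\Ext^1(\Delta(\lambda),A)=0$ \cite[II.2.13, II.4.16]{jantzen}.
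\item[P4.] Taking the weight space $(1^n)$ sends $\nabla(\lambda)$ to the Specht
module of shape $\lambda$. Taking the weights supported on $[r]$ sends it to the
Schur module of $\GL_r$, which is zero if $\lambda$ has more than $r$ parts.
Both functors are exact \cite[Chapter~6]{green}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
Fix $D$. Let $P$ be the chain complex with
\[
P_p=\bigoplus_{U\subset D,\ |U|=p}\Gamma^{[n-1]\setminus U}
\]
and signed inclusions as differentials. Its linear dual is the direct sum of the
complexes $K_D(v')$, where $v'$ runs over the multisets of $n$ standard basis
vectors of $E^*$. By Proposition~\ref{prop:exact}, $P$ is exact in positive
degrees. Also $H_0(P)=\Lambda^D$, since the invariant tensors in $E\otimes E$
are spanned by the $x\otimes x$. So $P$ is a projective resolution of
$\Lambda^D$, the familiar one from Koszul duality.

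For $D'\subset D''$, the tensor $\gamma_{D'}$ is the image of $\gamma_{D''}$
under an endomorphism of $E$, which sends $e_i$ to $e_k$ when the $i$th row of
$D''$ lies in the $k$th row of $D'$. On the corresponding weight spaces of
$A_m(v)$, this endomorphism acts as the multiplication
$\mu_{D''}(\Ss(v))\to\mu_{D'}(\Ss(v))$. Hence P1 identifies $\Hom(P,A_m(v))$
with $K_D(v)$. By Proposition~\ref{prop:exact} and P2, $A_m(v)$ has a good
filtration. Its multiplicities are the $d_\lambda(M)$, by
Theorem~\ref{thm:hilb}.

Now P4 gives filtrations of $\Ss(v)$ and $A_r(v)$, and contravariant duality
gives the one of $G(v)$. The same applies to each graded piece $A_r(v_{\mathbf
b})$ of $\kk[X_v]$.

Let $I$ be the kernel of $E^{\otimes n}\to A_m(v)$. We have $E^{\otimes
n}=A_m(e)$, where $e$ is the $n$-by-$n$ identity matrix, and the map is induced
by $e_j\mapsto v_j$. Applying $\Hom(\Lambda^D,-)$ turns it into the surjection
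$\alt_D(\Ss(e))\to\alt_D(\Ss(v))$. The long exact sequence and P2 show that $I$
has a good filtration. By P3, $\Hom(\Delta(\lambda),E^{\otimes n})$ then maps
onto $\Hom(\Delta(\lambda),A_m(v))$, which has dimension $d_\lambda(M)$. The
former space has the standard polytabloids as a basis, since they lie in it, are
independent, and have the right number. Their images are the $[T]$. These vanish
if $\lambda$ has more than $r$ parts, so no factor is lost in passing to
$\GL_r$.
\end{proof}

\section{Straight shapes}\label{sec:straight}
We now extract the individual multiplicities $d_\lambda(M)$. By
Theorem~\ref{thm:ribbon}, the inner product of $\ch(M)$ with a product of ribbon
Schur functions counts the nbc permutations that are concatenations of words
with the given lengths and descent sets. So if $\lambda$ has Frobenius
coordinates $(a_1,\dots,a_d\mid b_1,\dots,b_d)$, Giambelli's formula gives
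\begin{equation}\label{eq:giambelli}
d_\lambda(M)=\sum_{\sigma\in\Ss_d}\sgn(\sigma)\,n_\sigma.
\end{equation}
Here $n_\sigma$ counts the nbc permutations made of $d$ consecutive pieces, the
$i$th of length $a_i+b_{\sigma(i)}+1$ and with descent set $[b_{\sigma(i)}]$.
Below we give the cases in which we can remove the signs.

\subsection{Hooks, and hooks with one more box}
The following lemma supplies the nbc permutations that we need.

\begin{lemma}\label{lem:tail}
Let $w$ list a set $S$ in some order, followed by $R=[n]\setminus S$ in
increasing order. Assume that no circuit has its least letter in $R$ and all its
other letters in $S$. Assume also that either $S$ is independent, or $S$
contains exactly one circuit $C$ and $w_1\in C\setminus\max C$. Then $w$ is nbc.
\end{lemma}
\begin{proof}
Color the letters of $S$ by their positions, and give all of $R$ the next color.
By Proposition~\ref{prop:equivalent} it suffices to show that no circuit system
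obstructs this coloring. Given one that does, select an arc out of each of its
letters $j$ as follows.
\begin{itemize}
\item If $j\in R$, then $C_j\setminus j\subset S$, so $j\ne\min C_j$. Go to
$\min C_j$.
\item If $j\in S$ and $C_j$ meets $R$, go to a letter of $R$.
\item Otherwise $C_j=C$. Go to $w_1$ if $j\ne w_1$, and to $\max C$ if $j=w_1$.
\end{itemize}
The selected arcs contain a cycle. Its least letter lies in $S$, because the
arcs out of $R$ decrease. That letter is not entered by the arc $w_1\to\max C$,
which increases. So either it is entered from $R$, or it is $w_1$. In both cases
it is entered from a larger color, a contradiction.
\end{proof}

\begin{corollary}[{\cite[Theorem~9.1]{moc} in characteristic zero}]\label{cor:hook}
For $\lambda=(n-k+1,1^{k-1})$, the multiplicity $d_\lambda(M)$ is the number of
nbc sets of size $k$ that contain $1$.
\end{corollary}
\begin{proof}
A permutation $w$ with descent set $[k-1]$ lists a $k$-set $S\ni1$ in decreasing
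order, and then the other letters in increasing order. If $S$ contains a broken
circuit, then $w$ contains a decreasing circuit. If not, then $w$ is nbc by
Lemma~\ref{lem:tail}.
\end{proof}

When $k$ is at most the rank, these sets are the nbc bases of the truncation of
$M$ to rank $k$.

Now let $1\le k\le n-3$, and consider an nbc permutation of the form
\begin{equation}\label{eq:form}
w_1<w_2>w_3>\dots>w_{k+2}<w_{k+3}<\dots<w_n.
\end{equation}
Put $S=\{w_1,\dots,w_{k+2}\}$, so that $S\setminus w_1$ is independent. Define
the \textbf{pivot} of $w$ to be the least $y\in S$ such that $y>w_1$ and
$S\setminus y$ is independent. It clearly exists if $S$ is independent.
Otherwise $S$ contains a unique circuit $C$, and $S\setminus y$ is independent
exactly when $y\in C$. Then $w_1\in C$, and $w_1\ne\max C$ because $w$ contains
no decreasing circuit. So the pivot exists in this case too.

\begin{theorem}\label{thm:nearhook}
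For $\lambda=(n-k-1,2,1^{k-1})$, the multiplicity $d_\lambda(M)$ is the number
of nbc permutations of the form \eqref{eq:form} whose pivot exceeds $w_{k+3}$.
\end{theorem}
\begin{proof}
The descent set in \eqref{eq:form} is $D=\{2,\dots,k+1\}$. By Pieri's rule,
\[
s_D=h_1s_{(n-k-1,1^k)}-s_{(n-k-1,1^{k+1})}=s_\lambda+s_{(n-k,1^k)}.
\]
In view of Theorem~\ref{thm:ribbon} and Corollary~\ref{cor:hook}, we need a
bijection from the nbc permutations \eqref{eq:form} with pivot $y<w_{k+3}$ to
the nbc sets of size $k+1$ containing $1$. The inequality $y<w_{k+3}$ says that
$[y]\subset S$.

Send $w$ to $B=S\setminus y$. This set is independent and contains $[y-1]\ni1$.
If it contained a broken circuit $C\setminus\min C$, then $\min C\ge y>w_1$, and
$C$ would occur in decreasing order in $w$. So $B$ is an nbc set. It determines
$w$: the pivot $y$ is the least letter outside $B$, we have $S=B\cup y$, and
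$w_1$ is the largest $x<y$ for which $S\setminus x$ is independent.

Conversely, given an nbc set $B\ni1$ of size $k+1$, define $y$, $S$ and $x$ by
these rules. The letter $x$ exists, because a circuit in $S$ must contain $y$
and cannot have $y$ as its least letter. Let $w$ list $x$, then $S\setminus x$
in decreasing order, then the other letters in increasing order. The letters
outside $S$ exceed $y$, so $w$ has the form \eqref{eq:form}. For the same reason
a circuit violating the first assumption of Lemma~\ref{lem:tail} would give a
broken circuit in $B$. If $S$ is dependent, its unique circuit contains both $x$
and $y>x$. Thus $w$ is nbc by Lemma~\ref{lem:tail}, and its pivot is $y$.
\end{proof}

In Example~\ref{ex:u24}, the one permutation counted for $\lambda=(2,2)$ is
$2413$.

\subsection{Shapes with long columns}
Let $\rho$ be the \textbf{rank partition} of $M$, so that $\rho_1+\dots+\rho_i$
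is the largest size of a union of $i$ independent sets \cite{dds}.

\begin{proposition}\label{prop:columns}
Suppose that the first $k$ columns of $\lambda\vdash n$ have lengths
$\rho_1,\dots,\rho_k$, and that the other columns form a hook $\eta$ with
$\ell+1$ rows. Then $d_\lambda(M)$ is the number of nbc permutations that consist
of decreasing pieces of lengths $\rho_1,\dots,\rho_k$, followed by a piece with
descent set $[\ell]$. If there are no other columns, the same holds without the
last piece.
\end{proposition}
\begin{proof}
The stated number is $\langle\ch(M),e_{\rho_1}\cdots e_{\rho_k}s_\eta\rangle$,
where $e_i$ now denotes an elementary symmetric function. Suppose that
$d_\nu(M)\ne0$. By Theorem~\ref{thm:filtration} some $[T]$ of shape $\nu$ is
non-zero, so the columns of $T$ are independent. Thus the partial sums of the
transpose $\nu'$ are at most those of $\rho$.

If $s_\nu$ also occurs in the product, then it occurs in $s_\kappa s_\eta$ for
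some term $s_\kappa$ of $e_{\rho_1}\cdots e_{\rho_k}$. Here $\kappa\subset\nu$,
and $\kappa'$ dominates $(\rho_1,\dots,\rho_k)$. It follows that
$\kappa'=(\rho_1,\dots,\rho_k)$, and that $\kappa$ consists of the first $k$
columns of $\nu$. Then $\nu/\kappa$ is a straight shape, which must be $\eta$.
So $\nu=\lambda$, and its coefficient in the product is one.
\end{proof}

In rank two this covers every shape that occurs.

\subsection{Other shapes}
By Theorem~\ref{thm:filtration}, a basis chosen greedily from the $[T]$ gives a
set of $d_\lambda(M)$ standard tableaux. One might hope to describe this set in
terms of $M$, as we did for ribbons. That is impossible for the lexicographic
order.

\begin{example}\label{ex:conic}
Take ten points of the projective plane, no three collinear, so that
$M=U_{3,10}$. The determinant $[ij]$ of a column of length two is, in the
coordinates given by $2$-by-$2$ minors, the equation of the line through the
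points $i$ and $j$. For a set $Q$ of $2k$ points, the $[T]$ of shape $(k,k)$ on
$Q$ span the same space $W(Q)$ as the products of lines over all perfect
matchings of $Q$.

We claim that for $k\le4$, the space $W(Q)$ contains every form of degree $k$
vanishing on $Q$. These forms make up a space of dimension $\binom{k+2}2-2k$,
since for each point there are $k$ lines that miss it and cover the others. Pick
$a,b\in Q$. Then $W(Q)$ contains $[ab]\,W(Q\setminus\{a,b\})$, so by induction it
is enough to see that its restriction to the line $ab$ has dimension at least
$k-1$. On that line the forms $[ai]$ are proportional to one another, as are the
$[bj]$. For any three other points, $[ij]$ and $[il]$ restrict to a basis of the
linear forms. Since $Q\setminus\{a,b\}$ contains $k-2$ disjoint triples when
$2\le k\le4$, the claim follows.

Order the standard tableaux of shape $(5,5)$ lexicographically by their second
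rows. Those whose second row begins with $2$ or with $3,4$ form an initial
segment, which spans
\[
[12]\,W(\{3,\dots,10\})+[13][24]\,W(\{5,\dots,10\}).
\]
The summands have dimensions $7$ and $4$. Their intersection consists of the
forms $[12][13][24]\,q$, where $q$ is a quadric vanishing at the points
$5,\dots,10$. So the greedy basis takes ten tableaux from this segment if those
six points lie on a conic, and eleven if they do not.
\end{example}

Whether the signs in \eqref{eq:giambelli} can be removed for every shape by
some other rule remains open.

\end{document}
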